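# A Unified Ordering of Coxeter Group Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elementary dominance relation is defined on the representations of an arbitrary finite Coxeter group. It is used to extend the Lieb–Mattis theorem on the ordering of energy levels from the symmetric groups to all finite reflection groups, and to characterize the representations whose ground state is always simple.

## 1 Introduction

### 1.1 Outline

Let $(W,S)$ be a finite Coxeter system. Put $e_s:=(1+s)/2$, and let $\mathcal M$ be the set of all products $e_{s_1}\cdots e_{s_k}$, where $k\ge0$ and $s_i\in S$. For irreducible real representations $E,E'$ we make two definitions.

- $E$ is *positive* if it contains a closed, pointed, full-dimensional convex cone which is preserved by every $e_s$.
- $E$ *dominates* $E'$ if there is a constant $C$ such that $\|g\|_{E'}\le C\|g\|_E$ for all $g\in\mathcal M$.

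These notions control the low spectrum of operators with symmetry $W$. Let $W$ act on $\mathbb R^d$ as a reflection group, and let $\Omega$ be a connected invariant open set. Let $U$ be an invariant potential on $\mathbb R^d$, locally bounded and bounded below. Assume that $\Omega$ is bounded or that $U\to\infty$ at infinity. We call $H=-\Delta+U$, with Dirichlet conditions on $\partial\Omega$, an *invariant Schrödinger operator*. Its lowest eigenvalue on the $E$-isotypic part of $L^2(\Omega)$ is denoted $\lambda(E)$, and the multiplicity of this eigenvalue there is denoted $m(E)\dim E$.

Two families of groups have been understood. For symmetric groups, Lieb and Mattis [LM] showed that $\lambda$ is monotone in the dominance order on partitions. For dihedral groups in the plane, Helffer, M. and T. Hoffmann-Ostenhof and Nadirashvili [HHN] proved that $m(E)=1$ for all $E$, and ordered the numbers $\lambda(E)$. Here all finite reflection groups are treated by one method.

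Our starting point is the construction of Adin, Brenti and Roichman [ABR]. In their generalization of Young's orthogonal form the matrices of the $e_s$ have nonnegative entries. We keep this property and drop the two-term form of the action. Perron–Frobenius theory was applied to cell modules by Kildetoft and Mazorchuk [KM] and by Lusztig [L], to whom the positivity of special representations is due. Cones invariant under the operators $1+s$ are studied by Goertzen and Williamson [GW]. The contribution of this paper is the comparison of different representations, and the passage from cones to spectra.

Sections 2 and 3 fix notation and introduce a class of operators containing the continuous and the discrete examples. The general theorems are proved in Section 4. They are applied to Kazhdan–Lusztig cells in Section 5, to induced representations in Section 6, and to nilpotent orbits in Section 7. Section 8 deals with individual groups. Two analytic arguments are deferred to the appendices.

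### 1.2 Main Results: Multiplicities

**Problem 1.1** (T. Hoffmann-Ostenhof [HO]). When is $m(E)=1$?

**Theorem 1.2** (see Theorem 4.5). *If $E$ is positive, then $m(E)=1$ for every invariant Schrödinger operator, continuous or discrete. If $E$ is not positive, then $m(E)\ge2$ for some invariant operator on a finite graph.*

Positivity is preserved by truncated induction from any reflection subgroup (Theorem 6.1). This leads to the following classification.

**Theorem 1.3** (see Theorem 8.4). *Let $W$ be irreducible and not of type $H_4$. All the irreducible representations of $W$ are positive if and only if its Coxeter graph is a path.*

In particular, the multiplicity theorem of [HHN] holds for every reflection group in $\mathbb R^3$. It fails in $\mathbb R^4$.

### 1.3 Main Results: Ordering

**Problem 1.4** ([HO]). Which inequalities between the numbers $\lambda(E)$ are forced by the symmetry?

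**Theorem 1.5** (see Theorem 4.3). *If $E$ is positive and dominates $E'\not\cong E$, then $\lambda(E)<\lambda(E')$ for every invariant Schrödinger operator.*

The next result is the Lieb–Mattis theorem for an arbitrary finite Coxeter group. Two-sided cells are ordered so that the cell of the trivial representation is the largest.

**Theorem 1.6** (see Theorem 5.1). *Let $E_{\mathbf c}$ be the special representation of a two-sided cell $\mathbf c$. Let $E\not\cong E_{\mathbf c}$ belong to $\mathbf c$ or to a smaller cell. Then, for every invariant Schrödinger operator,*
$$m(E_{\mathbf c})=1\qquad\text{and}\qquad\lambda(E_{\mathbf c})<\lambda(E).$$

The proof is case-free, and is valid for Iwahori–Hecke algebras. For Weyl groups there is a refinement.

**Theorem 1.7** (see Theorem 7.1). *Let $E_O$ be the Springer representation of a nilpotent orbit $O$. Let $E\not\cong E_O$ be attached to an orbit in $\overline O$, with any local system. Then $m(E_O)=1$ and $\lambda(E_O)<\lambda(E)$ for every invariant Schrödinger operator.*

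For the hyperoctahedral groups both problems are solved completely.

**Theorem 1.8** (see Theorem 8.2). *In type $B_n$, $m(E)=1$ for all $E$. For distinct bipartitions, $\lambda(\mu;\nu)<\lambda(\rho;\sigma)$ holds for every invariant Schrödinger operator if and only if $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$ dominates $(\rho_1,\sigma_1,\rho_2,\sigma_2,\dots)$.*

We do not decide whether all the irreducible representations of $H_4$ are positive. In type $D$ and in the exceptional types we do not claim that our list of inequalities is complete.

## 2 Preliminaries

Fix a real number $q>0$. Let $\mathcal H$ be the real Iwahori–Hecke algebra of $(W,S)$, with quadratic relations $(T_s-q)(T_s+1)=0$. Put $e_s:=(T_s+1)/(q+1)$. The monoid $\mathcal M$, positivity and dominance are defined as in Subsection 1.1, which is the case $q=1$. Note that $\mathcal M$ spans $\mathcal H$.

Modules are real and finite-dimensional. The inner product $\langle T_x,T_y\rangle=\delta_{xy}q^{\ell(x)}$ makes each $T_s$ self-adjoint. Thus $\mathcal H$ is semisimple, and every module has an inner product for which the $e_s$ are orthogonal projections. We always fix one. On an irreducible module it is unique up to a scalar.

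For $q=1$, let $b(E)$ be the least degree in which $E$ occurs in the polynomial functions on $\mathbb R^d$. Standard facts and tables concerning this invariant may be found in [GP].

A *cone* $K$ in a module $V$ is always closed and convex, has nonempty interior, and satisfies $K\cap-K=\{0\}$. Its dual
$$K^*:=\{\xi\in V\mid\langle v,\xi\rangle\ge0\ \ (\forall v\in K)\}$$
is again a cone. We call $K$ *invariant* if $e_sK\subseteq K$ for all $s\in S$.

**Fact 2.1.** *Let $v$ and $\xi$ be interior points of $K$ and $K^*$, respectively. There is a constant $C$ such that $\|g\|\le C\langle gv,\xi\rangle$ for every linear map $g$ preserving $K$.*

**Proof.** By compactness, $|y|\le C_1\langle y,\xi\rangle$ for $y\in K$. For $x$ in a small ball around $0$ we have $v\pm x\in K$. Hence
$$2|gx|\le|g(v+x)|+|g(v-x)|\le2C_1\langle gv,\xi\rangle.\qquad\square$$

**Observation 2.2.** For a product of two Coxeter groups, an outer tensor product of positive modules is positive. Indeed, the closed convex cone generated by the tensors $v_1\otimes v_2$ with $v_i\in K_i$ is invariant, and both it and its dual span the whole space. Also, if $E$ dominates $E'$ then $E\boxtimes F$ dominates $E'\boxtimes F$, since norms multiply.

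## 3 Chamber Forms

An equivariant function is determined by its restriction to a chamber, and on the wall of $s$ its values are fixed by $s$. We axiomatize this description.

Let $X$ and $X_s$ $(s\in S)$ be $\sigma$-finite measure spaces. Let $h$ be a closed nonnegative quadratic form on the real space $L^2(X)$, whose domain $\mathcal D$ is compactly embedded in $L^2(X)$. For each $s$ let $\tau_s:\mathcal D\to L^2(X_s)$ be a linear map, bounded in the form norm, and let $\kappa_s\in(0,\infty]$.

For $J\subseteq S$ put
$$h_J(u):=h(u)+\sum_{s\in J}\kappa_s\|\tau_su\|^2.$$
A term with $\kappa_s=\infty$ is read as the boundary condition $\tau_su=0$. Let $H_J$ be the operator of $h_J$, and let $R_J:=(H_J+1)^{-1}$.

An operator is *positivity improving* if it maps every nonzero function $u\ge0$ to a function which is positive almost everywhere.

**Definition 3.1.** These data are a *chamber form* if they satisfy the following axioms.

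- **(A)** If $u\in\mathcal D$, then $|u|\in\mathcal D$, $h(|u|)\le h(u)$, and $\tau_s|u|=|\tau_su|$ for all $s$.
- **(B)** The form $h_S$ is densely defined, $R_S$ is positivity improving, and $R_{S\setminus\{s\}}\ne R_S$ for all $s$.

For a module $V$ and $f\in\mathcal D\otimes V$, define
$$h_V(f):=h(f)+\sum_{s\in S}\kappa_s\|(1-e_s)\tau_sf\|^2,$$
where $h(f)$ is summed over orthonormal coordinates. This form is closed and densely defined. Its operator $H_V$ has compact resolvent $R_V:=(H_V+1)^{-1}$.

Let $\lambda(V)$ be the lowest eigenvalue of $H_V$, and $m(V)$ its multiplicity. The corresponding eigenfunctions are the *ground states*. An orthogonal decomposition of $V$ into submodules decomposes $H_V$ accordingly. Adding a constant to the operator changes none of our conclusions, so forms which are merely bounded below are allowed as well.

**Examples.**

**(i) Graphs.** Let $X$ be a finite connected graph with edge weights $a_{xy}>0$, and let
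$$h(u)=\sum_{\{x,y\}}a_{xy}(u(x)-u(y))^2+\sum_xU(x)u(x)^2.$$
Let $X_s$ be a nonempty subset of $X$ with positive masses, let $\tau_s$ be restriction, and let $\kappa_s<\infty$. The axioms hold by the Perron–Frobenius theorem. For $q=1$ this describes an invariant discrete Schrödinger operator on $W\times X$, in which $(w,x)$ is joined to $(ws,x)$ when $x\in X_s$. If $X$ is a point, then $H_V=\sum_s\kappa_s(1-e_s)$ is a weighted Laplacian of the Cayley graph.

**(ii) Invariant Schrödinger operators.** Let $q=1$, and let $\mathcal C$ be the open fundamental chamber. Put $X=\Omega\cap\mathcal C$, and let $X_s$ be the intersection of $\Omega$ with the facet of $s$. Let $\mathcal D$ consist of the restrictions of the invariant functions in the form domain of $H$. Take $h(u)=\int_X(|\nabla u|^2+Uu^2)$, let $\tau_s$ be the trace, and put $\kappa_s=\infty$.

Axiom (A) is standard. The set $X$ is connected, because $\Omega/W\cong\Omega\cap\overline{\mathcal C}$ is connected and $\mathcal C$ is convex. Hence the Dirichlet resolvent $R_S$ is positivity improving. Any two chambers are joined by a path in $\Omega$ which avoids the strata of codimension two. So the reflections whose open facet meets $\Omega$ generate $W$, and therefore exhaust $S$. A bump function on such a facet shows that $h_{S\setminus\{s\}}\ne h_S$. Thus Axiom (B) holds.

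Restriction to $X$ identifies the equivariant $V$-valued functions in the form domain of $H$ with the domain of $h_V$. Indeed, the conditions $(1-e_s)\tau_sf=0$ say that the traces from adjacent chambers agree. So $\lambda(E)$ and $m(E)$ have the meaning given in Subsection 1.1.

**(iii) The oscillator.** The eigenspace of $-\Delta+|x|^2$ for the eigenvalue $2k+d$ is isomorphic to the space of homogeneous polynomials of degree $k$. Hence in this case
$$\lambda(E)=2b(E)+d.\tag{1}$$

For a cone $K\subset V$, let $L^2(K)$ be the set of square integrable functions $X\to K$. The link between cones and operators is the following lemma, proved in Appendix 1.

**Lemma 3.2.** *Each operator $D_s:=R_{S\setminus\{s\}}-R_S$ maps nonnegative functions to nonnegative functions. If $K$ is an invariant cone in $V$, then*
$$R_V-R_S\otimes1-\sum_{s\in S}D_s\otimes e_s$$
*preserves $L^2(K)$.*

## 4 Cones and Ground States

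All statements about $\lambda$ and $m$ in this section refer to an arbitrary chamber form.

**Definition 4.1.** An invariant cone $K$ is *primitive* if, for all nonzero $v\in K$ and $\xi\in K^*$, there exists $g\in\mathcal M$ with $\langle gv,\xi\rangle>0$.

An invariant cone in an irreducible module is primitive, since $\mathcal Mv$ spans the module. Suppose instead that the $e_s$ have nonnegative matrices in some basis. The cone spanned by this basis is then primitive if and only if the directed graph of nonzero entries is strongly connected.

**Theorem 4.2.** *Let $K$ be an invariant cone in a module $V\neq0$.*

1. *Some nonzero ground state lies in $L^2(K)$.*
2. *If $K$ is primitive, then $m(V)=1$.*

**Proof.** Write $R=R_V$ and $r=\|R\|$. The orthogonal projection onto the space $N$ of ground states is $\Pi=\lim_n(R/r)^n$. By Lemma 3.2 it preserves $L^2(K)$. Since $L^2(K)$ spans $L^2(X)\otimes V$, the closed pointed cone
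$$P:=\Pi L^2(K)=N\cap L^2(K)$$
spans $N$. This proves (1).

Assume that $K$ is primitive and $\dim N\ge2$. Choose a nonzero point $F$ on the boundary of $P$ in $N$. Choose a nonzero $G\in N$ which is nonnegative on $P$ and orthogonal to $F$. Since $G=\Pi G$, it is nonnegative on all of $L^2(K)$, so $G\in L^2(K^*)$. Moreover,
$$\langle R^nF,G\rangle=r^n\langle F,G\rangle=0\qquad(\forall n).\tag{2}$$

Take nonzero vectors $v\in K$ and $\xi\in K^*$ in the essential ranges of $F$ and $G$. Choose $g=e_{s_1}\cdots e_{s_k}$ with $\langle gv,\xi\rangle>0$, and put
$$A:=R_SD_{s_1}R_S\cdots D_{s_k}R_S.$$
A nonzero positivity preserving operator cannot annihilate a strictly positive function. So $A$ is positivity improving, by Axiom (B). By Lemma 3.2, $R^{2k+1}-A\otimes g$ preserves $L^2(K)$.

Given $\delta>0$, choose sets $Y,Y'$ of finite positive measure on which $|F-v|<\delta$ and $|G-\xi|<\delta$, respectively. Then
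$$\langle R^{2k+1}F,G\rangle\ge\langle(A\otimes g)(1_YF),1_{Y'}G\rangle=\langle A1_Y,1_{Y'}\rangle\big(\langle gv,\xi\rangle+O(\delta)\big).$$
The implied constant does not depend on $Y,Y'$, because $|\langle A\varphi,\psi\rangle|\le\langle A|\varphi|,|\psi|\rangle$. For small $\delta$ the right side is positive, contradicting (2). $\square$

The next theorem plays the role of Kato's inequality.

**Theorem 4.3.** *Let $E\not\cong E'$ be irreducible. If $E$ is positive and dominates $E'$, then $\lambda(E)<\lambda(E')$.*

**Proof.** Let $K$ be an invariant cone in $E$, and choose $v,\xi$ as in Fact 2.1. Let $\widehat K\subset E\oplus E'$ be the closure of the set of nonnegative combinations of the vectors
$$(gv,gv')\qquad(g\in\mathcal M,\ v'\in E',\ |v'|\le1).$$
By dominance and Fact 2.1, there is a constant $C$ such that
$$x\in K,\qquad|x'|\le C\langle x,\xi\rangle\qquad(\forall(x,x')\in\widehat K).\tag{3}$$
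Hence $\widehat K$ is pointed. It is invariant and spans $E\oplus E'$. It is symmetric under $(x,x')\mapsto(x,-x')$, so $E$ contains an interior point of $\widehat K$.

Let $(x,x')$ be a nonzero element of $\widehat K$. Then $x\ne0$ by (3). Since $E\not\cong E'$, the submodule generated by $(x,x')$ contains $E$. No nonzero element of $\widehat K^*$ is orthogonal to an interior point, so none is orthogonal to $\mathcal M(x,x')$. Thus $\widehat K$ is primitive.

By Theorem 4.2 the ground state of $H_E\oplus H_{E'}$ is unique up to a scalar, and may be taken in $L^2(\widehat K)$. By uniqueness it belongs to one of the two summands. It belongs to the first, since $\widehat K\cap E'=\{0\}$ by (3). $\square$

**Corollary 4.4.** *A module $V$ with a primitive cone has a positive constituent of multiplicity one which dominates all its constituents. If $q=1$, this is the unique constituent on which $b$ is minimal.*

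We call it the *leading constituent* of $V$.

**Proof.** Apply Theorem 4.2 with $X$ a point. The ground state $v\in K$ is unique up to a scalar, so it lies in an irreducible submodule $E$ of multiplicity one. If $E$ missed the interior of $K$, some nonzero $\xi\in K^*$ would be orthogonal to $E\supseteq\mathcal Mv$. This contradicts primitivity.

So $E$ contains an interior point $v_0$ of $K$, and $E\cap K$ is an invariant cone in $E$. By Fact 2.1,
$$\|g\|_V\le C|gv_0|\le C'\|g\|_E\qquad(\forall g\in\mathcal M).$$
The last assertion follows from Theorem 4.3 and (1). $\square$

**Theorem 4.5.** *For an irreducible module $E$ the following are equivalent:*

1. *$E$ is positive.*
2. *$m(E)=1$ for every chamber form.*
3. *$m(E)=1$ for every chamber form on a finite graph.*

The implication $(1)\Rightarrow(2)$ is Theorem 4.2, and $(2)\Rightarrow(3)$ is trivial. The implication $(3)\Rightarrow(1)$ is proved in Appendix 2.

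## 5 Kazhdan–Lusztig Cells

Let $\{c_w\mid w\in W\}$ be the basis denoted $C'_w$ in [KL1], specialized at $q^{1/2}>0$. Then $c_1=1$, and $c_s$ is a positive multiple of $e_s$. By the theorem of Elias and Williamson [EW], every product $c_xc_y$ is a nonnegative combination of basis elements.

Write $x\preceq y$ if $c_y$ occurs in $c_uc_xc_w$ for some $u,w\in W$. This is a preorder, opposite to that of [KL1]. Its classes are the *two-sided cells*.

For a two-sided cell $\mathbf c$, let $I_{\succeq\mathbf c}$ and $I_{\succ\mathbf c}$ be the two-sided ideals spanned by the corresponding basis elements. By semisimplicity, each irreducible module $E$ occurs in exactly one quotient $I_{\succeq\mathbf c}/I_{\succ\mathbf c}$. We say that $E$ *belongs to* that cell, and denote the cell by $\mathbf c(E)$. From the definitions,
$$c_xE\ne0\ \Longrightarrow\ x\preceq\mathbf c(E).\tag{4}$$

**Theorem 5.1.** *For each two-sided cell $\mathbf c$ there is a unique positive module $E_{\mathbf c}$, belonging to $\mathbf c$, which dominates every irreducible $E$ with $\mathbf c(E)\preceq\mathbf c$. Consequently, for every chamber form,*
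$$m(E_{\mathbf c})=1,\qquad\lambda(E_{\mathbf c})<\lambda(E)\qquad(\mathbf c(E)\preceq\mathbf c,\ E\not\cong E_{\mathbf c}).$$
*For $q=1$, $E_{\mathbf c}$ is the special representation of $\mathbf c$.*

**Proof.** Let $\Gamma\subseteq\mathbf c$ be a left cell. This is a strongly connected component of the graph with an arc $x\to y$ whenever $c_y$ occurs in some $c_sc_x$. Its cell module $V$ is a subquotient of $I_{\succeq\mathbf c}/I_{\succ\mathbf c}$. The cone $K$ spanned by the basis of $V$ is primitive, and is preserved by every $c_x$.

Let $E_{\mathbf c}$ be the leading constituent of $V$. By the proof of Corollary 4.4, it contains an interior point $v$ of $K$.

We claim that $c_xv\ne0$ for all $x\preceq\mathbf c$. Otherwise $c_xV=0$, by Fact 2.1. All the basis elements act on $V$ by nonnegative matrices. So every $c_y$ occurring in a product $c_uc_xc_w$ also annihilates $V$, and hence $I_{\succeq\mathbf c}V=0$. But a two-sided ideal of a semisimple algebra has an identity element, which acts as the identity on each subquotient of the ideal. This contradiction proves the claim.

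Let $\xi$ be an interior point of $K^*$. By the claim, there is $\delta>0$ with $\langle c_xv,\xi\rangle\ge\delta$ for all $x\preceq\mathbf c$. Every $g\in\mathcal M$ has an expansion $g=\sum_xa_xc_x$ with $a_x\ge0$. If $\mathbf c(E)\preceq\mathbf c$, then (4) gives
$$\|g\|_E\le C\sum_{x\preceq\mathbf c}a_x\le\frac C\delta\,\langle gv,\xi\rangle\le C'\|g\|_{E_{\mathbf c}}.$$
Thus $E_{\mathbf c}$ dominates $E$.

The spectral assertions follow from Theorems 4.2 and 4.3, and the strict inequalities give uniqueness. For $q=1$, equation (1) shows that $E_{\mathbf c}$ is the unique module belonging to $\mathbf c$ on which $b$ is minimal. This property characterizes the special representation [GP, §6.5], [L, §3.1]. $\square$

**Remark 5.2.** The module $E_{\mathbf c}$ is the one selected by the Perron–Frobenius theorem in [KM] and [L]. It is identified there, for Weyl groups, by case analysis. The oscillator gives a uniform reason why it minimizes $b$.

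## 6 Induction

From now until the appendices, $q=1$.

Let $W'$ be a subgroup of $W$ generated by reflections, not necessarily parabolic. Let $\mathcal C'$ be the chamber of $W'$ containing $\mathcal C$. The reflections in its walls form a set $S'$ of Coxeter generators for $W'$.

**Theorem 6.1.** *Let $E$ be a positive irreducible representation of $W'$.*

1. *$\operatorname{Ind}_{W'}^WE$ has a unique constituent $j(E)$ with $b(j(E))=b(E)$, and $j(E)$ is positive.*
2. *If $E$ dominates $E'$, then $j(E)$ dominates every constituent of $\operatorname{Ind}_{W'}^WE'$.*

The representation $j(E)$ is the truncated induction of Macdonald and Lusztig–Spaltenstein; see [GP, §5.2].

**Proof.** Let $V$ be a $W'$-module with a primitive cone $K$. The set
$$Y:=\{x\in W\mid x^{-1}\mathcal C\subseteq\mathcal C'\}$$
represents the cosets in $W/W'$, so $\operatorname{Ind}V=\bigoplus_{x\in Y}x\otimes V$.

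Let $x\in Y$ and $s\in S$. The chambers $x^{-1}\mathcal C$ and $(sx)^{-1}\mathcal C$ are adjacent. So either $sx\in Y$, or their common wall is a wall of $\mathcal C'$ and $s':=x^{-1}sx\in S'$. Accordingly,
$$e_s(x\otimes v)=\begin{cases}\frac12(x\otimes v+sx\otimes v),&\text{if }sx\in Y;\\[2pt] x\otimes e_{s'}v,&\text{otherwise.}\end{cases}$$
Thus the cone $\bigoplus_xx\otimes K$ is invariant.

By convexity, any two chambers in $\mathcal C'$ are joined by a gallery inside $\mathcal C'$. Every wall of $\mathcal C'$ borders one of these chambers. Given $x,y\in Y$ and a product $g'$ of the $e_{s'}$, we can therefore walk from $x$ to $y$ and touch the walls prescribed by $g'$ in turn. This yields $g\in\mathcal M$ and $a>0$ such that
$$g(x\otimes v)-a\,(y\otimes g'v)$$
lies in the cone for all $v\in K$. Hence the cone is primitive.

By Frobenius reciprocity, the minimum of $b$ over the constituents is the same for $V$ and for $\operatorname{Ind}V$. Corollary 4.4, with $V=E$, now gives (1) and the case $E'\cong E$ of (2).

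If $E'\not\cong E$, take $V=E\oplus E'$ with the primitive cone from the proof of Theorem 4.3. Since $b(E)<b(E')$, the leading constituent of $\operatorname{Ind}V$ is again $j(E)$. This proves (2). $\square$

## 7 Nilpotent Orbits

Let $W$ be the Weyl group of a complex semisimple Lie algebra. The Springer correspondence attaches to each irreducible representation a nilpotent orbit and a local system on it. We normalize it so that the trivial representation is attached to the regular orbit. Let $E_O$ correspond to the trivial local system on $O$.

The irreducible components of the Steinberg variety give a basis $\{z_w\}$ of $\mathbb R[W]$. Each component lies generically over one orbit $O(w)$. Let $I_O$ be the span of the $z_w$ with $O(w)\subseteq\overline O$. We use the following known results; see [DR] for a survey.

- **(a)** Left and right multiplication by $1+s$ have nonnegative matrices in the basis $\{z_w\}$ [KL2], [Ho].
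- **(b)** $I_O$ is the sum of the isotypic components of $\mathbb R[W]$ attached to orbits in $\overline O$ [KL2].
- **(c)** Among these representations, $E_O$ is the unique one on which $b$ is minimal [BM].
- **(d)** If $O(w)=O$, then $I_O$ is the smallest two-sided ideal which contains $z_w$ and is spanned by basis elements [HJ].

These results are not used outside this section.

**Theorem 7.1.** *$E_O$ is positive, and dominates every irreducible representation attached to an orbit in $\overline O$.*

**Proof.** By (a), the basis of $I_O$ spans an invariant cone $K$. Let $N$ be the $E_O$-isotypic component of $I_O$; it is a two-sided ideal.

Apply Theorem 4.2(1) to the oscillator. By (c) and (1), every ground state takes its values in $N$. Hence $N\cap K$ contains a nonzero element $v$. By (b), $v$ is not supported on orbits smaller than $O$. By (a) and (d), every basis element of $I_O$ occurs in some $gvg'$ with $g,g'\in\mathcal M$. A finite sum of such elements is an interior point $v_0$ of $K$, and it lies in $N$. Fact 2.1 gives
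$$\|g\|_{I_O}\le C|gv_0|\le C'\|g\|_{E_O}\qquad(\forall g\in\mathcal M).$$
This proves dominance.

Finally, choose a submodule $N'\subseteq N$ of minimal dimension such that $N'\cap K\ne\{0\}$. Every nonzero element of $N'\cap K$ generates $N'$. So $N'\cap K$ is a primitive cone in $N'$. By Corollary 4.4, $E_O$ is positive. $\square$

Theorem 1.7 follows by Theorems 4.2 and 4.3.

## 8 Examples

### 8.1 Abstract Young Representations

Consider a minimal abstract Young representation of $W$ in the real symmetric normalization of [ABR, §5.2], with nonnegative off-diagonal coefficients. Its diagonal coefficients lie in $[-1,1]$, so the $e_s$ have nonnegative matrices. Minimality is equivalent to strong connectivity [ABR, Corollary 4.6]. We conclude:

**Corollary 8.1.** *Such a representation has a leading constituent. For every chamber form its ground state is simple and lies in that constituent.*

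For the symmetric group, the Specht module $S^\mu$ is $j(\mathrm{sgn})$ for the column group of $\mu$. The constituents of the induced module are the $S^\rho$ with $\rho\le\mu$ in dominance order. So Theorems 6.1 and 4.3 recover the theorem of [LM].

### 8.2 The Hyperoctahedral Groups

The irreducible representations of $B_n$ are indexed by bipartitions $(\mu;\nu)$ of $n$. The trivial one is $((n);\emptyset)$, and
$$b(\mu;\nu)=\sum_i(2i-2)\mu_i+\sum_i(2i-1)\nu_i.$$
Let $p_k(\mu;\nu)$ be the sum of the first $k$ terms of $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$. Write $(\mu;\nu)\ge(\rho;\sigma)$ if $p_k(\mu;\nu)\ge p_k(\rho;\sigma)$ for all $k$. This is the order of Shoji and Achar–Henderson [AH].

**Theorem 8.2.** *Every irreducible representation of $B_n$ is positive. For distinct bipartitions the following are equivalent:*

1. *$(\mu;\nu)\ge(\rho;\sigma)$.*
2. *The representation $(\mu;\nu)$ dominates the representation $(\rho;\sigma)$.*
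3. *$\lambda(\mu;\nu)<\lambda(\rho;\sigma)$ for every invariant Schrödinger operator.*

We begin with pairs of columns.

**Lemma 8.3.**

- *If $l>k\ge0$, then $(1^l;1^k)$ dominates $(1^k;1^l)$.*
- *If $l\ge k\ge1$, then $(1^k;1^l)$ dominates $(1^{l+1};1^{k-1})$.*

**Proof.** Let $n=k+l$, and give the two basis vectors of $\mathbb R^2$ the weights $+1$ and $-1$. Let $B_n$ act on $(\mathbb R^2)^{\otimes n}$ as follows. The sign change $s_0$ acts on the first factor by $\operatorname{diag}(1,-1)$. For $i\ge1$, $s_i$ acts by minus the interchange of factors $i$ and $i+1$. The subspace of total weight $2i-n$ affords $(1^i;1^{n-i})$.

Here $e_{s_0}$ projects the first factor onto weight $+1$. The other $e_{s_i}$ project two adjacent factors onto their antisymmetric line. Draw $g\in\mathcal M$ as a planar diagram, as in the blob algebra of Martin and Saleur [MS]: $e_{s_0}$ is a dot on the first strand, and the other $e_{s_i}$ are cup–cap pairs.

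Closed loops and zigzags contribute scalars. An arc with both ends on the same side contributes a vector or covector of weight zero. An undotted through strand acts as a scalar.

Since dots touch the left border, only the leftmost through strand can be dotted. Followed from source to target, this strand always has the left border on the same side. It therefore passes every dot in the forward direction, and acts as a multiple of the projection onto weight $+1$.

Suppose that $g\ne0$ has $r$ through strands. It follows that $g$ has the same norm on all the weight spaces on which it is nonzero. Among the weights congruent to $n$ modulo $2$, these are the ones in $[-r,r]$ if no through strand is dotted, and the ones in $[2-r,r]$ otherwise.

In either case, if $g$ is nonzero in weight $-a<0$ then it is nonzero in weight $a$. If it is nonzero in weight $a+2\ge2$, then it is nonzero in weight $-a$. Take $a=l-k$. $\square$

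**Proof of Theorem 8.2.** Add bipartitions termwise, which amounts to taking the union of their columns. By the Littlewood–Richardson rule, $\alpha+\beta$ occurs in the representation induced from $\alpha\boxtimes\beta$. Also $b(\alpha+\beta)=b(\alpha)+b(\beta)$. So if $\alpha$ and $\beta$ are positive, then
$$\alpha+\beta=j(\alpha\boxtimes\beta)$$
is positive, by Observation 2.2 and Theorem 6.1. A bipartition with a single column is one-dimensional, hence positive. Thus all bipartitions are positive.

The same two results show that
$$\alpha\text{ dominates }\alpha'\ \Longrightarrow\ \alpha+\beta\text{ dominates }\alpha'+\beta.\tag{5}$$

$(1)\Rightarrow(2)$. By [AH, Lemma 3.7], a covering relation changes two columns, which are allowed to be empty. It is one of the following moves:

- columns of lengths $l\ge k\ge1$ in the same component are replaced by columns of lengths $l+1$ and $k-1$;
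- one column in each component is changed as in Lemma 8.3.

By (5) we may delete the other columns. The second kind of move is then Lemma 8.3. For the first kind, Pieri's rule shows that the new bipartition occurs in the representation induced from the two old columns. Apply Theorem 6.1(2).

$(2)\Rightarrow(3)$. This is Theorem 4.3.

$(3)\Rightarrow(1)$. Take $\Omega=(-1,1)^n$ and $U(x)=\sum_iu(x_i)$, with $u$ even. Let $\varepsilon_1<\varepsilon_2<\cdots$ be the Dirichlet eigenvalues of $-d^2/dx^2+u$. The eigenfunctions are alternately even and odd. By Schur–Weyl duality,
$$\lambda(\mu;\nu)=\sum_i(\mu_i\varepsilon_{2i-1}+\nu_i\varepsilon_{2i})=n\varepsilon_{2n}-\sum_{k<2n}(\varepsilon_{k+1}-\varepsilon_k)\,p_k(\mu;\nu).$$
Every finite increasing sequence is the beginning of the Dirichlet spectrum of an even $L^2$ potential [PT, Ch. 6]. Approximating by bounded potentials, we can make any chosen one of the $2n-1$ gaps arbitrarily large compared with the others. So (3) forces $p_k(\mu;\nu)\ge p_k(\rho;\sigma)$ for every $k$. $\square$

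### 8.3 Groups All of Whose Representations Are Positive

**Theorem 8.4.** *All irreducible representations are positive in types $A_n$, $B_n$, $I_2(m)$, $H_3$ and $F_4$. In types $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$, the exterior square of the reflection representation is not positive.*

**Proof.** Types $A$ and $B$ were treated above. One-dimensional representations are clearly positive.

Suppose that the Coxeter graph is a path $s_1,\dots,s_n$. Consider a representation with basis $\alpha_1,\dots,\alpha_n$ and
$$s_i\alpha_i=-\alpha_i,\qquad s_i\alpha_j=\alpha_j+a_{ij}\alpha_i\quad(j\ne i),$$
where $a_{ij}\ge0$, and $a_{ij}=0$ unless $|i-j|=1$. On each exterior power, $1+s_i$ has a nonnegative matrix in the basis of ordered products. Indeed, it annihilates a product containing $\alpha_i$, and replacing $\alpha_{i\pm1}$ by $\alpha_i$ requires no reordering.

On an edge with label $m$ we may take $a_{ij}=a_{ji}=2\cos(k\pi/m)$, for any integer $k$ with $0<k<m/2$. This settles $I_2(m)$, the four three-dimensional representations of $H_3$, and the exterior square in $F_4$.

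Below, $\phi_{e,b}$ denotes an irreducible representation of dimension $e$ and invariant $b$. We use the tables in [GP, Appendix C].

*Type $H_3$.* The representations $\phi_{5,2}$ and $\phi_{5,5}$ are determined by their values of $b$. So they are $j(\mathrm{sgn})$ for the subgroups $A_1\times A_1$ and $I_2(5)$.

Two representations of dimension four remain. Let $s_1s_2$ have order $5$. For $\epsilon=\pm1$, define $f_i=1+s_i$ on a basis $A,B,C,D$ by the following table of images.

| | $A$ | $B$ | $C$ | $D$ |
|---|---|---|---|---|
| $f_1$ | $C$ | $2B$ | $2C$ | $B+C$ |
| $f_2$ | $2A$ | $D$ | $A+D$ | $2D$ |
| $f_3$ | $2A$ | $\epsilon C$ | $2C$ | $\epsilon A+C$ |

Direct substitution gives
$$f_i^2=2f_i,\qquad f_1f_3=f_3f_1,\qquad f_2f_3f_2-f_2=f_3f_2f_3-f_3.$$
On the span of $B$ and $C$, the operator $f_1f_2$ has the eigenvalues $4\cos^2(\pi/5)$ and $4\cos^2(2\pi/5)$. So $s_1,s_2$ act by the sum of the two planar representations of $I_2(5)$, and we have a representation of $H_3$.

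It is irreducible, since $H_3$ has no irreducible representation of dimension two. The two signs give different representations, since $\operatorname{tr}(f_1f_2f_3)=4+\epsilon$. For both signs, the cone spanned by $A$, $A+2D$, $C$ and $B+C$ is invariant.

*Type $F_4$.* Nine irreducible representations factor through the quotient $S_3\times S_3$, and are positive by Observation 2.2. The special ones are positive by Theorem 5.1. There remain $\phi_{16,5}$, two representations $\phi_{6,6}$, and two pairs $\phi_{4,7}$ and $\phi_{9,6}$. The graph automorphism interchanges the members of each of these two pairs, and it preserves positivity.

- The subgroups $B_2\times A_1$ and $A_3\times A_1$ have $5$ and $7$ reflections. For them $j(\mathrm{sgn})$ is $\phi_{16,5}$ and one $\phi_{4,7}$.
- For the subgroup $A_3$, the representation $j(\mathrm{sgn})$ has $b=6$. It contains a three-dimensional representation of the normal subgroup $D_4$, together with its two other conjugates under triality. So it is one $\phi_{9,6}$.
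- For the subgroup $A_2\times A_2$, the representation $j(\mathrm{sgn})$ has $b=6$ and is fixed by the graph automorphism. So it is one $\phi_{6,6}$. It is not the exterior square, which has no sign vector for a subgroup of rank four. The exterior square is the other $\phi_{6,6}$.

*Branched graphs.* Let the $\alpha_s$ be unit simple roots, and let $X$ be a point. On the reflection representation, $\sum_s\kappa_s(1-e_s)$ has the same eigenvalues $\mu_1\le\mu_2\le\cdots$ as the matrix
$$\big(\sqrt{\kappa_s\kappa_t}\,\langle\alpha_s,\alpha_t\rangle\big)_{s,t\in S}.$$
On the exterior square, each $1-e_s$ acts as a derivation. So the eigenvalues there are $\mu_i+\mu_j$ with $i<j$.

Deleting the branch node leaves three diagonal blocks. Rescale the $\kappa_s$ on the three branches so that these blocks have the same least eigenvalue. By Cauchy interlacing, $\mu_2=\mu_3$. Hence $m\ge2$ for the exterior square. This representation is irreducible, so by Theorem 4.2 it is not positive. $\square$

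Every reflection group in $\mathbb R^3$ is a product of groups in the first list. So $m(E)=1$ for all $E$ and all invariant Schrödinger operators in dimension three. In $\mathbb R^4$ the oscillator is a counterexample. The exponents of $D_4$ are $1,3,3,5$, so its exterior square occurs twice in the lowest degree $b=4$.

**Example 8.5.** The seven two-sided cells of $H_3$ form a chain. By Theorem 5.1, every invariant Schrödinger operator with full icosahedral symmetry satisfies
$$\lambda(\phi_{1,0})<\lambda(\phi_{3,1})<\lambda(\phi_{5,2})<\lambda(\phi_{4,3})<\lambda(\phi_{5,5})<\lambda(\phi_{3,6})<\lambda(\phi_{1,15}),$$
as well as
$$\lambda(\phi_{3,1})<\lambda(\phi_{3,3}),\qquad\lambda(\phi_{4,3})<\lambda(\phi_{4,4}),\qquad\lambda(\phi_{3,6})<\lambda(\phi_{3,8}).$$

## 9 Appendix 1: Expansion of the Resolvent

In both appendices $q>0$ is arbitrary.

**Proof of Lemma 3.2.** Assume first that all the $\kappa_s$ are finite. Then $\mathcal D$ is a Hilbert space under
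$$Q(u,v):=h_S(u,v)+\langle u,v\rangle.$$
We need the following maximum principle:
$$Q(u,v)\ge0\ \text{ for all }0\le v\in\mathcal D\quad\Longrightarrow\quad u\ge0.\tag{6}$$
To prove it, write $u=u^+-u^-$. Axiom (A) gives $Q(|u|,|u|)\le Q(u,u)$, that is, $Q(u^+,u^-)\le0$. Hence
$$0\le Q(u,u^-)\le-Q(u^-,u^-),$$
and $u^-=0$.

Define operators $B_s$ on $\mathcal D$ by
$$Q(B_su,v)=\kappa_s\langle\tau_su,\tau_sv\rangle.$$
By Axiom (A), $\tau_s$ maps nonnegative functions to nonnegative functions. By (6), so do $B_s$ and $R_S$.

Each $B_s$ is positive semidefinite for $Q$. Since the $\tau_s$ are bounded in the form norm of $h$, there is $\theta<1$ with $\sum_sB_s\le\theta$. The $e_s$ are orthogonal projections, so
$$0\le B:=\sum_sB_s\otimes e_s\le\theta.$$
Now $h_V(f)+\|f\|^2=Q((1-B)f,f)$. Therefore
$$R_V=\sum_{k\ge0}B^k(R_S\otimes1)=\sum_{k\ge0}\ \sum_{s_1,\dots,s_k}B_{s_1}\cdots B_{s_k}R_S\otimes e_{s_1}\cdots e_{s_k}.$$
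Every term preserves $L^2(K)$.

In the same way $R_{S\setminus\{s\}}=\sum_{k\ge0}B_s^kR_S$, so $D_s=\sum_{k\ge1}B_s^kR_S$. The empty word contributes $R_S\otimes1$ to $R_V$, and the nonempty words in a single letter $s$ contribute $D_s\otimes e_s$. This proves the lemma for finite $\kappa_s$.

In general, replace $\kappa_s$ by $\min(\kappa_s,n)$. The argument above did not use Axiom (B), so it applies to the truncated forms. As $n\to\infty$ these increase to the densely defined forms $h_J$ and $h_V$. By the monotone convergence theorem for closed forms [Si], their resolvents converge strongly. Since the cones are closed, both assertions pass to the limit. $\square$

## 10 Appendix 2: Crossing of Levels

We complete the proof of Theorem 4.5 by showing that $(3)\Rightarrow(1)$.

Assume (3). Taking $X$ to be a point, the lowest eigenvalue $\lambda_0$ of $L:=\sum_s(1-e_s)$ on $E$ is simple. Let $v$ be a unit eigenvector. As in [GW], consider the closure $K$ of the set of nonnegative combinations of $\mathcal Mv$. It is invariant and spans $E$. It suffices to prove that
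$$\langle gv,v\rangle\ge0\qquad(\forall g\in\mathcal M).\tag{7}$$
Indeed, $\mathcal M$ is closed under adjoints. So (7) implies that any two elements of $K$ have a nonnegative inner product, and then $K$ is pointed.

Suppose that (7) fails for $g=e_{s_1}\cdots e_{s_k}$. Necessarily $k\ge2$. Put
$$M_0:=L-\lambda_0,\qquad M_i:=1+t(1-e_{s_i})\quad(1\le i\le k).$$
Since $M_i^{-1}\to e_{s_i}$ as $t\to\infty$, we can fix $t>0$ such that
$$\gamma:=\langle M_1^{-1}\cdots M_k^{-1}v,v\rangle<0.$$

Let $X=\mathbb Z/(2k+2)$, and set $M_{x+k+1}:=M_x$. For $\varepsilon>0$ and $\eta\ge0$, define an operator on functions $f:X\to E$ by
$$(Hf)(x)=M_xf(x)-\varepsilon\big(f(x-1)+f(x+1)\big)-\eta\,1_{\{0,k+1\}}(x)\,f(x+k+1).$$
This is $H_E$ for a chamber form on a finite graph. The graph is a cycle, with one chord if $\eta>0$. The set $X_s$ contains $0$ and $k+1$ with mass $1$, and contains $i$ and $i+k+1$ with mass $t$ whenever $s_i=s$. All $\kappa_s$ equal $1$, and the scalar diagonal terms are absorbed in $U$.

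The operator preserves the two subspaces defined by $f(x+k+1)=\pm f(x)$. Let $\lambda^\pm(\varepsilon,\eta)$ be its lowest eigenvalues on them. We show that these can be made equal.

First let $\eta=0$. On the two subspaces the operator takes the form $M-\varepsilon N^\pm$. Here $M=M_0\oplus\cdots\oplus M_k$, and $N^\pm$ is the adjacency operator of a cycle of length $k+1$ in which one edge carries the sign $\pm$.

The operator $M$ is positive semidefinite. Its kernel is spanned by the vector $f_0$ which equals $v$ at the vertex $0$ and vanishes elsewhere. Let $G_\lambda$ be $(M-\lambda)^{-1}$ on $f_0^\perp$, and zero on $f_0$. Taking a Schur complement shows that, for small $\varepsilon$, the eigenvalue $\lambda^\pm$ is the small solution of
$$\lambda=\Phi^\pm(\lambda,\varepsilon):=-\sum_{j\ge1}\varepsilon^{j+1}\big\langle N^\pm(G_\lambda N^\pm)^jf_0,f_0\big\rangle.$$

The right side is a sum over closed walks starting at $0$. Only walks with odd winding number depend on the sign. The shortest of these are the two walks going once around the cycle. Hence
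$$\Phi^+-\Phi^-=-4\varepsilon^{k+1}\big(\gamma+O(|\lambda|+\varepsilon)\big).$$
Both $\lambda^\pm$ and $\partial_\lambda\Phi^\pm$ are $O(\varepsilon^2)$. It follows that
$$\lambda^+(\varepsilon,0)-\lambda^-(\varepsilon,0)=-4\gamma\,\varepsilon^{k+1}+O(\varepsilon^{k+2}),$$
which is positive for small $\varepsilon$. Fix such an $\varepsilon$.

As $\eta\to\infty$, the eigenvalue $\lambda^+$ tends to $-\infty$, whereas $\lambda^-$ is nondecreasing. By continuity $\lambda^+=\lambda^-$ for some $\eta$. For that chamber form $m(E)\ge2$, contradicting (3). This proves (7). $\square$

## References

[ABR] R. M. Adin, F. Brenti and Y. Roichman, *A unified construction of Coxeter group representations*, Adv. in Appl. Math. 37 (2006).

[AH] P. N. Achar and A. Henderson, *Orbit closures in the enhanced nilpotent cone*, Adv. Math. 219 (2008); arXiv:0712.1079.

[BM] W. Borho and R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).

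[DR] J. M. Douglass and G. Röhrle, *The Steinberg variety and representations of reductive groups*, J. Algebra 321 (2009); arXiv:0802.0764.

[EW] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[GW] T. Goertzen and G. Williamson, *Kazhdan–Lusztig basis and optimization*, arXiv:2604.18894.

[HHN] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, *Spectral theory for the dihedral group*, Geom. Funct. Anal. 12 (2002).

[HJ] V. Hinich and A. Joseph, *Orbital variety closures and the convolution product in Borel–Moore homology*, Selecta Math. 11 (2005).

[HO] T. Hoffmann-Ostenhof, *Two problems which were presented in Matrei*, workshop problem note, 2005, Problem 1.

[Ho] R. Hotta, *A local formula for Springer's representation*, Adv. Stud. Pure Math. 6 (1985).

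[KL1] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[KL2] D. Kazhdan and G. Lusztig, *A topological approach to Springer's representations*, Adv. Math. 38 (1980).

[KM] T. Kildetoft and V. Mazorchuk, *Special modules over positively based algebras*, Doc. Math. 21 (2016); arXiv:1601.06975.

[L] G. Lusztig, *Special representations of Weyl groups: a positivity property*, Adv. Math. 327 (2018); arXiv:1602.02106.

[LM] E. Lieb and D. Mattis, *Theory of ferromagnetism and the ordering of electronic energy levels*, Phys. Rev. 125 (1962).

[MS] P. Martin and H. Saleur, *The blob algebra and the periodic Temperley–Lieb algebra*, Lett. Math. Phys. 30 (1994).

[PT] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.

[Si] B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978).
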